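\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\let\epsilon\varepsilon

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{OPr}[Th]{Open Problem}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\title{{\sc Spectral representation of non-normal smooth operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
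\maketitle

\begin{abstract}
Cia\'s proved that the spectral series of a normal element of the Fr\'echet algebra $L(s',s)$ of smooth operators converges absolutely in this algebra. We remove the assumption of normality. Every smooth operator is the sum of an absolutely convergent series $\sum\lambda_nR_n$ and a smooth quasinilpotent operator, where $\lambda_n$ are its eigenvalues and $R_n$ are rank one idempotents with $R_mR_n=0$ for $m>n$. The terms can be chosen $\theta$-summable for all $\theta>0$, and the quasinilpotent part can be removed exactly when the root vectors are complete in the range. We also determine the sequences of eigenvalues for which the orthogonal Schur--Ringrose decomposition can always be carried out in $L(s',s)$.
\end{abstract}

\section{Introduction}

Let $s$ be the space of rapidly decreasing sequences. The continuous linear maps from $s'$ to $s$ form the Fr\'echet ${}^*$-algebra $L(s',s)$ of smooth operators, a dense subalgebra of the compact operators on $l_2$. It is also known as the algebra of rapidly decreasing matrices, of integral operators with Schwartz kernels, or of smoothing operators on a closed manifold. In the $K$-theory of Fr\'echet algebras it takes the place of the compact operators \cite{Phill}.

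The basic spectral result for this algebra is due to Cia\'s \cite[Th.~3.1]{C1}. If $x\in L(s',s)$ is normal, then its spectral series $x=\sum\lambda_nP_n$ converges absolutely in $L(s',s)$, and
\begin{equation}\label{eq_cias}
(|\lambda_n|^\theta\|P_n\|_q)_n\in s\qquad\text{for all }q\in\N_0,\ \theta\in(0,1].
\end{equation}
The description of the closed commutative ${}^*$-subalgebras of $L(s',s)$ in \cite{C1,C2,C3} rests on this theorem. For general smooth operators there is a Schmidt representation \cite{Cphd}, but it involves singular numbers rather than eigenvalues. We know of no spectral representation in $L(s',s)$ for non-normal elements. On the Hilbert space level two tools are available. Ringrose \cite{R1,R2} wrote every compact operator as a normal diagonal part plus a quasinilpotent one (see also West \cite{West}). Power \cite{Pow} decomposed trace class operators in the algebra of a countable nest into rank one operators of that algebra, with no loss of trace norm.

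Our aim is to extend the theorem of Cia\'s to all smooth operators. Once a flag of root vectors is fixed, every $x\in L(s',s)$ has a canonical representation
\[x=\sum_n\lambda_nR_n+Q,\]
absolutely convergent in $L(s',s)$. Here $R_n$ are rank one idempotents, $R_mR_n=0$ for $m>n$, and $Q$ is quasinilpotent. Condition \eqref{eq_cias} holds with $\|R_n\|_q/\|R_n\|_0$ in place of $\|P_n\|_q$, and for normal $x$ we get back the theorem of Cia\'s (Theorem \ref{th_canonical}).

The canonical series need not be $\theta$-summable for any $\theta<1$. Our main result is that the idempotents can always be changed so that the terms, suitably rearranged, decrease rapidly in every norm of $L(s',s)$. The remainder is then a rapidly convergent triangular series of rank one nilpotents, and we determine when it can be omitted (Theorem \ref{th_rapid}). An expansion of this kind exists along every chain of invariant subspaces (Theorem \ref{th_chain}).

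Finally, we show that one-sided orthogonality cannot be improved in general. The Ringrose decomposition can be carried out in $L(s',s)$ for all smooth operators with given eigenvalues $\lambda_n$ if and only if $|\lambda_{n+m}|\le|\lambda_n|^2$ for some $m$ and all large $n$ (Theorem \ref{th_orthogonal}). In particular, it fails for some smooth operator with eigenvalues $2^{-n}$.

The Hilbert space decomposition behind Theorem \ref{th_canonical} is of the kind found by Power, and what is new there is its behaviour in $L(s',s)$. We obtain it by triangularizing the Aluthge transform \cite{Alu}. Rapid convergence comes from a Gaussian elimination which respects the order of the terms. Its pivots are chosen by a determinant argument known from online row sampling \cite{CMP,WY}.

We refer to \cite{MeV} for Fr\'echet spaces and to \cite{GK} for compact operators.

\section{Preliminaries}

Let $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. Let $(e_j)$ be the canonical basis of $l_2$, and put $De_j:=je_j$. The topologies of $s$ and $L(s',s)$ are given by the norms
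\[|\xi|_q:=\|D^q\xi\|_{l_2},\qquad \|x\|_q:=\|D^qxD^q\|_{l_2\to l_2}\qquad(q\in\N_0),\]
as in \cite{C1}. An operator on $l_2$ is smooth if and only if its matrix satisfies $\sup_{j,k}|x_{j,k}|j^qk^q<\infty$ for all $q$. As a Fr\'echet space $L(s',s)$ is isomorphic to $s$, so its closed bounded subsets are compact. A sequence $(T_n)\subset L(s',s)$ is \emph{rapidly decreasing} if $(\|T_n\|_q)_n\in s$ for every $q$. Finite sequences are extended by zeros. The word \emph{projection} is reserved for self-adjoint idempotents.

For $f,g\in s$ put $f\otimes g:=\langle\cdot,g\rangle f$, so that $\|f\otimes g\|_q=|f|_q|g|_q$. H\"older's inequality gives, for every smooth $T$ of rank one,
\begin{equation}\label{eq_holder}
\|T\|_q\le\|T\|_0^{1-1/l}\|T\|_{lq}^{1/l}\qquad(q\in\N_0,\ l\in\N).
\end{equation}

A \emph{sequence of eigenvalues} $(\lambda_n)_{n\in\cN}$ of a compact operator $x$ lists its nonzero eigenvalues with algebraic multiplicities and nonincreasing moduli. Here $\cN$ is $\N$ or a finite, possibly empty, initial segment of $\N$. Let $V(x)$ be the linear span of the root vectors belonging to nonzero eigenvalues. The operator $x$ maps $V(x)$ bijectively onto itself. If $x$ is smooth, then $V(x)\subset s$. Moreover, its singular numbers satisfy $s_n(x)\le n^{-q}\|x\|_q$, so $(\lambda_n)\in s$ by Weyl's inequality.

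\begin{Def}
A \emph{spectral flag} of $x$ is a chain $\{0\}=V_0\subset V_1\subset\ldots$ of subspaces of $l_2$ such that $\dim V_n=n$ and $(x-\lambda_n\one)V_n\subset V_{n-1}$ for $n\in\cN$.
\end{Def}

Spectral flags exist by the Jordan form, and the union of each of them is $V(x)$.

We write $\|\cdot\|_{\tr}$ and $\|\cdot\|_{\HS}$ for the trace norm and the Hilbert--Schmidt norm. We shall use the following properties of the Fredholm determinant \cite[Ch.~IV]{GK}. For $x$ of trace class, $\det(\one-zx)=\prod_n(1-z\lambda_n)$. This function depends continuously on $x$ in the trace norm, and it is multiplicative with respect to block triangular decompositions. Finally, $\det(\one-zab)=\det(\one-zba)$ for Hilbert--Schmidt operators $a,b$.

\begin{Def}
A factorization $x=ab$ with $a,b\in L(l_2)$ is \emph{admissible} if
\[A_q:=\|D^qa\|_{\HS}<\infty,\qquad B_q:=\|D^qb^*\|_{\HS}<\infty\qquad(q\in\N_0).\]
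\end{Def}

In this case $a$ maps $l_2$ continuously into $s$, and $b$ extends to a continuous map from $s'$ to $l_2$. Hence $ayb$ is smooth for every $y\in L(l_2)$.

\section{Spectral representation of arbitrary elements}

This section is devoted to the following theorem.

\begin{Th}\label{th_canonical}
Let $x\in L(s',s)$ and let $(V_n)$ be a spectral flag of $x$. There is exactly one representation
\begin{equation}\label{eq_rep}
x=\sum_{n\in\cN}\lambda_nR_n+Q,
\end{equation}
with rank one idempotents $R_n\in L(l_2)$ and a trace class operator $Q$, such that
\begin{enumerate}
\item[(a)] $\im R_n\subset V_n$ and $R_nV_{n-1}=\{0\}$ for all $n$, and $QV(x)=\{0\}$;
\item[(b)] $\sum_n|\lambda_n|\|R_n\|_0+\|Q\|_{\tr}=\|x\|_{\tr}$.
\end{enumerate}
It has the following properties:
\begin{enumerate}
\item[(i)] $R_n$ and $Q$ are smooth, $Q$ is quasinilpotent, and $QR_n=R_mR_n=0$ for $m>n$;
\item[(ii)] $\sum_n|\lambda_n|\|R_n\|_q\le2\|x\|_{2q+2}$ for all $q\in\N_0$;
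\item[(iii)] $(|\lambda_n|^\theta\|R_n\|_q/\|R_n\|_0)_n\in s$ for all $q\in\N_0$ and $\theta>0$;
\item[(iv)] if $x$ is normal, then $R_n$ are pairwise orthogonal projections and $Q=0$.
\end{enumerate}
\end{Th}

For normal $x$ we have $\|R_n\|_0=1$. Collecting the terms with equal eigenvalues, we then obtain \cite[Th.~3.1]{C1}, including \eqref{eq_cias}. The proof needs three lemmas.

\begin{Lem}\label{lem_polar}
Let $x=v|x|$ be the polar decomposition of $x\in L(s',s)$, and put $a:=v|x|^{1/2}$, $b:=|x|^{1/2}$. Then $x=ab$ is admissible, $A_0^2=B_0^2=\|x\|_{\tr}$, and $A_q^2,B_q^2\le2\|x\|_{2q+2}$.
\end{Lem}
\begin{proof}
We have $b^*b=|x|$ and $|xe_j|_0\le j^{-2q-2}\|x\|_{2q+2}$. Hence
\[B_q^2=\sum_jj^{2q}\langle|x|e_j,e_j\rangle\le\sum_jj^{2q}|xe_j|_0\le2\|x\|_{2q+2},\]
and $B_0^2=\tr|x|$. Since $aa^*=|x^*|$ and $\|x^*\|_r=\|x\|_r$, the same argument applies to $A_q$.
\end{proof}

\begin{Lem}\label{lem_schur}
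Let $x=ab$ be admissible and let $(V_n)$ be a spectral flag of $x$. Let $P$ be the projection onto the closure of $bV(x)$ in $l_2$, and put $Q:=a(\one-P)b$. Choose unit vectors $u_n\in bV_n\ominus bV_{n-1}$, and put $y_n:=au_n$, $z_n:=b^*u_n$. Then
\[x=\sum_ny_n\otimes z_n+Q,\qquad\sum_n|y_n|_q^2\le A_q^2,\qquad\sum_n|z_n|_q^2\le B_q^2,\]
\[y_n\in V_n,\qquad z_n\perp V_{n-1},\qquad\langle y_n,z_n\rangle=\lambda_n.\]
The operator $Q$ is smooth, quasinilpotent and vanishes on $V(x)$.
\end{Lem}
\begin{proof}
The operator $b$ is injective on $V(x)$, because $x$ is. Thus the $u_n$ exist and form an orthonormal basis of $\im P$. This gives the first line. Next, $y_n\in abV_n=V_n$, and $\langle\xi,z_n\rangle=\langle b\xi,u_n\rangle=0$ for $\xi\in V_{n-1}$. Put $c:=ba$. From $cb=bx$ we get $(c-\lambda_n\one)bV_n\subset bV_{n-1}$, so $\langle y_n,z_n\rangle=\langle cu_n,u_n\rangle=\lambda_n$.

Clearly, $Q$ is smooth and vanishes on $V(x)$. The space $\im P$ is invariant under $c$, and $c$ is triangular in its basis $(u_n)$. Therefore
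\[\det(\one-zx)=\det(\one-zc)=\det\big(\one-z(\one-P)c(\one-P)\big)\prod_n(1-z\lambda_n).\]
The product equals the left-hand side, and the determinant in front of it equals $\det(\one-zQ)$. Hence $\det(\one-zQ)=1$ for all $z$, and $Q$ is quasinilpotent.
\end{proof}

The next lemma is a variant of the interpolation argument in \cite[Lemma 3.3]{C1}.

\begin{Lem}\label{lem_interp}
Let $(\lambda_n)\in s$ have nonzero terms, let $R_n$ be smooth rank one idempotents, and let $p>0$. If $\sup_n|\lambda_n|^p\|R_n\|_q<\infty$ for all $q$, then $(|\lambda_n|^\theta\|R_n\|_q/\|R_n\|_0)_n\in s$ for all $q$ and all $\theta>0$.
\end{Lem}
\begin{proof}
Choose $l\in\N$ with $p/l<\theta$. Since $\|R_n\|_0\ge1$, inequality \eqref{eq_holder} gives $\|R_n\|_q/\|R_n\|_0\le\|R_n\|_{lq}^{1/l}\le C|\lambda_n|^{-p/l}$. It remains to note that $(|\lambda_n|^{\theta-p/l})_n\in s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_canonical}]
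Apply Lemma \ref{lem_schur} to the factorization from Lemma \ref{lem_polar}, and put $R_n:=\lambda_n^{-1}y_n\otimes z_n$. This yields \eqref{eq_rep}, (a) and (i). The Cauchy--Schwarz inequality gives (ii), and then Lemma \ref{lem_interp} gives (iii). Furthermore,
\begin{align*}
\sum_n|y_n|_0|z_n|_0+\|Q\|_{\tr}
&\le\|aP\|_{\HS}\|b^*P\|_{\HS}+\|a(\one-P)\|_{\HS}\|b^*(\one-P)\|_{\HS}\\
&\le A_0B_0=\|x\|_{\tr}.
\end{align*}
The opposite inequality is the triangle inequality, so (b) holds.

To prove uniqueness, take any representation satisfying (a) and (b). Fix $n$ and put $F:=\sum_{j\le n}\lambda_jR_j$. By (a), $F$ agrees with $x$ on $V_n$, and so it has rank $n$. By (b),
\[\|F\|_{\tr}+\|x-F\|_{\tr}=\|x\|_{\tr}=\tr(v^*F)+\tr(v^*(x-F)),\]
whence $\tr(v^*F)=\|F\|_{\tr}$. If $F=\sum_{i\le n}\sigma_i\xi_i\otimes\eta_i$ is a Schmidt decomposition, this forces $v^*\xi_i=\eta_i$ for all $i$, that is, $v^*F=|F|$. Thus $|F|$ agrees with $|x|$ on $V_n$. Comparing dimensions, we get $\im|F|=|x|V_n$, and so $\ker F=(|x|V_n)^\perp$. Since $l_2$ is the direct sum of $V_n$ and $\ker F$, the operator $F$ is determined by $x$ and $V_n$. Hence all $R_n$ and $Q$ are determined as well.

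If $x$ is normal, then the projections onto $V_n\ominus V_{n-1}$, together with $Q=0$, satisfy \eqref{eq_rep}, (a) and (b). So (iv) follows from uniqueness.
\end{proof}

The coefficient of $q$ in (ii) is optimal. Indeed, for $x=e_1\otimes e_d+e_d\otimes e_1$ with $d\ge2$, the sum in (ii) equals $1+d^{2q}$, while $\|x\|_r=d^r$. We next show that, as long as the terms are kept in the order of the eigenvalues, no rate of convergence is possible, even if (b) is dropped.

\begin{Prop}\label{prop_norate}
Let $(\lambda_n)_{n\in\N}\in s$ have nonzero terms with nonincreasing moduli, and let $(\sigma_n)$ be a summable sequence of positive numbers. There is $x\in L(s',s)$ with the eigenvalues $\lambda_n$ such that $\sup_n|\lambda_n|\|R_n\|_0/\sigma_n=\infty$ for every spectral flag and every norm convergent representation \eqref{eq_rep} satisfying (a).
\end{Prop}
\begin{proof}
Choose $n_k\ge2$ with $n_{k+1}\ge n_k+2$, $|\lambda_{n_k-1}|>|\lambda_{n_k}|$ and $\sum_{n\ge n_k}\sigma_n\le4^{-k}$. Put
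\[xe_{4k-3}:=\lambda_{n_k}e_{4k-3},\qquad xe_{4k-1}:=\lambda_{n_k+1}e_{4k-1}+2^{-k}e_{4k-3}.\]
Put $xe_{2n}:=\lambda_ne_{2n}$ if $n$ differs from all $n_k$ and $n_k+1$, and $xe_{2n}:=0$ otherwise. Then $x$ is smooth and has the required eigenvalues. We have $e_{4k-1}\in V(x)$, and $V_n\perp e_{4k-3}$ for $n<n_k$. Hence (a) gives
\[2^{-k}=\langle xe_{4k-1},e_{4k-3}\rangle\le\sum_{n\ge n_k}|\lambda_n|\|R_n\|_0\le4^{-k}\sup_n\frac{|\lambda_n|\|R_n\|_0}{\sigma_n}.\qedhere\]
\end{proof}

Taking $\sigma_n=n^{-2}$, we see that the denominator in Theorem \ref{th_canonical}(iii) is needed for every $\theta\in(0,1]$.

\section{Rapidly convergent representations in $L(s',s)$}

We call a sequence $(T_n)_{n\in\N}$ of smooth operators of rank at most one \emph{triangular} if there is a strict linear order $\prec$ on $\N$ such that $T_mT_n=0$ whenever $n\prec m$. Our main result reads as follows.

\begin{Th}\label{th_rapid}
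Let $x\in L(s',s)$ and let $(V_n)$ be a spectral flag of $x$. Then
\[x=\sum_{n\in\cN}\lambda_nR_n+\sum_{k=1}^\infty N_k,\]
where
\begin{enumerate}
\item[(i)] $R_n$ are smooth rank one idempotents with $\im R_n\subset V_n$ and $R_nV_{n-1}=\{0\}$, so that $R_mR_n=0$ for $m>n$;
\item[(ii)] $(N_k)$ is a triangular sequence, $N_k^2=0$ and $N_kV(x)=\{0\}$;
\item[(iii)] the terms $\lambda_nR_n$ and $N_k$ can be arranged into one rapidly decreasing sequence.
\end{enumerate}
In particular, for all $q\in\N_0$ and $\theta>0$,
\[\sum_n\big(|\lambda_n|\|R_n\|_q\big)^\theta+\sum_k\|N_k\|_q^\theta<\infty\quad\text{and}\quad\bigg(|\lambda_n|^\theta\frac{\|R_n\|_q}{\|R_n\|_0}\bigg)_n\in s.\]
Such a representation with all $N_k=0$ exists if and only if $x(s')$ is contained in the closure of $V(x)$ in $s$.
\end{Th}

By Proposition \ref{prop_norate}, the rearrangement in (iii) cannot be avoided. The nilpotent terms will come from the next theorem, which applies in particular to any chain of closed invariant subspaces of $s$, $l_2$ or $s'$.

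\begin{Th}\label{th_chain}
Let $x\in L(s',s)$, and let $\cE$ be a chain of $x$-invariant linear subspaces $E\subset s'$ such that $E\cap s$ is closed in $s$. Then $x=\sum_{n=1}^\infty T_n$ for a triangular sequence $(T_n)$ whose terms leave every $E\in\cE$ invariant, vanish on $\ker x\cap l_2$, and satisfy
\begin{equation}\label{eq_tame}
\|T_n\|_q\le C_{p,q}\,n^{-p}\,\|x\|_{2q+12p+14}\qquad(n\in\N,\ p,q\in\N_0).
\end{equation}
The constants depend only on $p$ and $q$. The nonzero numbers among $\tr T_n$ are the nonzero eigenvalues of $x$, repeated according to algebraic multiplicity.
\end{Th}

We start with the choice of pivots, for which we follow the argument of \cite{CMP,WY}. In the next two lemmas $I$ is a subset of $\N$ with its usual order.

\begin{Lem}\label{lem_pivot}
Let $k\ge3$ and let $(v_i)_{i\in I}$ be vectors in $\C^k$ of Euclidean norm at most $\rho$. There are a set $J\subset\{i:v_i\ne0\}$ with fewer than $4k^2$ elements and numbers $c_{j,i}$ ($j\in J$, $i\in I$) of modulus at most one such that
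\[\Big|v_i-\sum_{j\in J}c_{j,i}v_j\Big|\le2^{-k}\rho\qquad(i\in I).\]
Moreover, $c_{j,i}=0$ if $j>i$ or $v_i=0$, and $c_{j,i}=\delta_{j,i}$ if $i\in J$.
\end{Lem}
\begin{proof}
We may assume that $\rho=1$. Put $\epsilon:=2^{-k}$. Going through $I$ in increasing order, define
\[G_i:=\epsilon^2\one+\sum_{j\in J,\ j<i}v_j\otimes v_j,\]
and put $i$ into $J$ if and only if $\langle G_i^{-1}v_i,v_i\rangle>1$.

If $i\notin J$, then $h:=G_i^{-1}v_i$ satisfies
\[v_i=\epsilon^2h+\sum_{j\in J,\ j<i}\langle h,v_j\rangle v_j,\qquad
\epsilon^2|h|^2+\sum_{j\in J,\ j<i}|\langle h,v_j\rangle|^2=\langle G_ih,h\rangle\le1.\]
In particular $|\epsilon^2h|\le\epsilon$. We take $c_{j,i}:=\langle h,v_j\rangle$ for $j<i$. The remaining coefficients are prescribed in the statement.

Since $\det(G_i+v_i\otimes v_i)=(1+\langle G_i^{-1}v_i,v_i\rangle)\det G_i$, each new element of $J$ at least doubles the determinant. So if $J$ has at least $t$ elements, then $2^t\epsilon^{2k}\le(\epsilon^2+t)^k$. For $t=4k^2$ this reads $16^k\le1+4k^24^k$, which is false for $k\ge3$.
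\end{proof}

The following lemma turns an absolutely convergent series into a rapidly convergent one without destroying triangularity.

\begin{Lem}\label{lem_elim}
Let $(y_i)_{i\in I},(z_i)_{i\in I}\subset s$ satisfy $\sum_i|y_i|_q^2\le A_q^2<\infty$ and $\sum_i|z_i|_q^2\le B_q^2<\infty$ for all $q$. Then there are vectors
\[f_i\in y_i+\lin\{y_j:j<i\},\qquad g_i\in z_i+\overline{\lin}\{z_j:j>i\}\]
(closure in $s$) and an injection $\nu\colon\{i:f_i\ne0\}\to\N$ such that $\sum_iy_i\otimes z_i=\sum_if_i\otimes g_i$ and, whenever $f_i\ne0$,
\[\|f_i\otimes g_i\|_q\le C_{p,q}\,\nu(i)^{-p}A_{q+6p+6}B_q\qquad(p,q\in\N_0).\]
The constants depend only on $p$ and $q$.
\end{Lem}
\begin{proof}
If $y_i=0$, we put $f_i:=0$, $g_i:=z_i$ and discard the index $i$. For the other indices define $t_i>0$ by $t_i^2:=\sum_{q\ge0}2^{-q}A_q^{-2}|y_i|_q^2$. Then $\sum_it_i^2\le2$. We replace $(y_i,z_i)$ by $(y_i/t_i,t_iz_i)$, and at the end we undo this scaling for $(f_i,g_i)$. Thus we may work under the assumptions
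\begin{equation}\label{eq_scaled}
K_q:=\sup_i|y_i|_q\le2^{q/2}A_q,\qquad\sum_i|z_i|_q\le\sqrt2B_q.
\end{equation}

Put $k_l:=2^{2^l}$ for $l\in\N_0$, and let $\pi_l$ be the projection onto the first $k_l$ coordinates. We define vectors $y_i^l$ recursively, starting from $y_i^0:=y_i$. For $l\ge1$ apply Lemma \ref{lem_pivot} to $(\pi_ly_i^{l-1})_i$, with $k=k_l$ and $\rho=\sup_i|y_i^{l-1}|_0$. We get a set $J_l$ and coefficients $c_{j,i}$ for $j\in J_l$. Put
\[f_j:=y_j^{l-1}\quad(j\in J_l),\qquad y_i^l:=y_i^{l-1}-\sum_{j\in J_l}c_{j,i}f_j\quad(i\in I).\]
If $i\in J_l$, then $y_i^l=0$. A zero vector stays zero and is never chosen as a pivot. So the sets $J_l$ are disjoint, and the notation $f_j$, $c_{j,i}$ is unambiguous. Moreover,
\begin{equation}\label{eq_earlier}
y_i^l\in y_i+\lin\{y_j:j<i\}\qquad\text{for }i\notin J_1\cup\dots\cup J_l.
\end{equation}

We have $1+\#J_l\le4k_l^2\le k_l^3$ and $k_1\cdots k_l\le k_l^2$. By induction,
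\[\sup_i|y_i^l|_r\le(k_1\cdots k_l)^3K_r\le k_l^6K_r\qquad(r\in\N_0).\]
In particular, $\rho$ is finite at each step. Fix $p,q$ and put $r:=q+6p+6$. For $l\ge1$ we estimate the first $k_l$ coordinates of $y_i^l$ by Lemma \ref{lem_pivot} and the others by the last inequality:
\begin{equation}\label{eq_residual}
|y_i^l|_q\le k_l^q\,2^{-k_l}k_l^6K_0+k_l^{q-r}k_l^6K_r\le C'_{p,q}\,k_l^{-6p}K_r.
\end{equation}
After enlarging the constant, the final bound holds for $l=0$ too.

Let $\nu$ enumerate $J:=\bigcup_lJ_l$ by listing $J_1,J_2,\ldots$ in turn. For $j\in J_l$ we have $\nu(j)\le k_1^3+\dots+k_l^3\le2k_l^3=2k_{l-1}^6$. Hence \eqref{eq_residual} gives
\begin{equation}\label{eq_fj}
|f_j|_q\le2^pC'_{p,q}\,\nu(j)^{-p}K_{q+6p+6}.
\end{equation}
It also shows that $y_i^l\to0$ in $s$, and so
\[y_i=\sum_{j\in J,\ j\le i}c_{j,i}f_j\qquad(i\in I).\]
If $i\notin J$, it follows that $y_i\in\lin\{y_j:j<i\}$, and we may put $f_i:=0$, $g_i:=z_i$. For $j\in J$ put $g_j:=\sum_{i\ge j}\overline{c_{j,i}}z_i$. By \eqref{eq_earlier} and $c_{j,j}=1$, the vectors $f_j$ and $g_j$ have the required form. By \eqref{eq_scaled}, $|g_j|_q\le\sqrt2B_q$, which together with \eqref{eq_fj} proves the estimate.

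Finally, the double series $\sum_{i,j}c_{j,i}f_j\otimes z_i$ converges absolutely in $L(s',s)$, by \eqref{eq_scaled} and \eqref{eq_fj}. Summing it in the two possible orders gives $\sum_iy_i\otimes z_i=\sum_jf_j\otimes g_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_chain}]
Let $x=ab$ be the factorization from Lemma \ref{lem_polar}, and put $c:=ba$. We first construct approximate representations along a finite subchain $\cF=\{E_1\subset\dots\subset E_m\}$ of $\cE$.

Let $H_t$ be the closure of $bE_t$ in $l_2$, and put $H_0:=\{0\}$, $H_{m+1}:=l_2$. Since $xE_t\subset E_t\cap s$ and the latter space is closed in $s$, we have $aH_t\subset E_t$. Hence $cH_t\subset H_t$. For $1\le t\le m+1$ choose a finite dimensional subspace $L_t\subset H_t\ominus H_{t-1}$, and an orthonormal basis of $L_t$ in which the compression of $c$ to $L_t$ is upper triangular. Listing these bases in turn, we get an orthonormal system $u_1,\dots,u_d$ with
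\[\langle au_j,b^*u_i\rangle=\langle cu_j,u_i\rangle=0\qquad(j<i).\]
Let $\Pi$ be the projection onto its span. Then $\|x-a\Pi b\|_q\le\|D^qa(\one-\Pi)\|_{\HS}B_q$. For a given $q$ this is arbitrarily small if the spaces $L_t$ are large enough.

Apply Lemma \ref{lem_elim} to $y_i=au_i$ and $z_i=b^*u_i$. We obtain $a\Pi b=\sum_if_i\otimes g_i$, where still $\langle f_j,g_i\rangle=0$ for $j<i$. Let $1\le t\le m$. If $u_i\in H_t$, then all the earlier vectors $u_j$ lie in $H_t$, and $f_i\in E_t$. Otherwise $u_i$ and all the later vectors are orthogonal to $H_t$, and $g_i$ annihilates $E_t$. In both cases $f_i\otimes g_i$ leaves $E_t$ invariant. It also vanishes on $\ker x\cap l_2$, because $b$ vanishes there and $g_i\in\im b^*$. We renumber the nonzero terms by $\nu$ and put zeros at the unused places. The result is a triangular sequence, and by Lemma \ref{lem_polar} it satisfies \eqref{eq_tame} with constants depending only on $p$ and $q$.

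Now we pass to the limit. Let $\mathcal K_n$ be the set of smooth operators of rank at most one which satisfy all the inequalities \eqref{eq_tame} for the index $n$. It is closed and bounded, hence compact. The set $\mathcal O$ of strict linear orders on $\N$ is a compact subset of $\{0,1\}^{\N\times\N}$. For a finite $\cF\subset\cE$ and $l\in\N$, let $Z(\cF,l)$ consist of those $((T_n),\prec)\in\prod_n\mathcal K_n\times\mathcal O$ for which
\begin{itemize}
\item $T_mT_n=0$ whenever $n\prec m$;
\item each $T_n$ leaves the members of $\cF$ invariant and vanishes on $\ker x\cap l_2$;
\item $\|x-\sum_nT_n\|_l\le1/l$.
\end{itemize}
The series converges uniformly on $\prod_n\mathcal K_n$, and the spaces $E\cap s$ are closed. Hence $Z(\cF,l)$ is closed. We have shown that it is nonempty, and it decreases when $\cF$ and $l$ increase. By compactness, all these sets have a common point, which is the desired representation.

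It remains to identify the traces. Write $T_n=f_n\otimes g_n$, with $f_n=g_n=0$ if $T_n=0$. The matrix $(\langle f_n,g_m\rangle)_{m,n\le d}$ is triangular with respect to $\prec$. Therefore
\[\det\Big(\one-z\sum_{n\le d}T_n\Big)=\prod_{n\le d}(1-z\tr T_n).\]
Letting $d\to\infty$, we get $\prod_n(1-z\lambda_n)=\prod_n(1-z\tr T_n)$, and we compare the zeros of both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_rapid}]
Take an admissible factorization $x=ab$, and apply Lemma \ref{lem_elim} to the vectors $y_n,z_n$ from Lemma \ref{lem_schur}. We get $x=\sum_nf_n\otimes g_n+Q$ with $f_n\in y_n+V_{n-1}$ and $g_n\in z_n+V_n^\perp$. Hence $f_n\in V_n$, $g_n\perp V_{n-1}$ and $\langle f_n,g_n\rangle=\lambda_n$. So the operators $R_n:=\lambda_n^{-1}f_n\otimes g_n$ satisfy (i), and $(\lambda_nR_n)$ has a rapidly decreasing rearrangement.

Apply Theorem \ref{th_chain} to $Q$ and the empty chain. This gives $Q=\sum_kN_k$, where $(N_k)$ is triangular and rapidly decreasing, and each $N_k$ vanishes on $V(x)$. Since $Q$ is quasinilpotent, $\tr N_k=0$, and so $N_k^2=0$. This proves (ii). Interlacing the two sequences proves (iii). The two displayed consequences follow from (iii) and Lemma \ref{lem_interp}.

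If all $N_k$ vanish, then (i) shows that $x(s')$ lies in the closure of $V(x)$. Conversely, assume this inclusion. It suffices to find an admissible factorization for which $Q=0$. Choose $\xi_{k,m}\in V(x)$ with $\xi_{k,m}\to xe_k$ in $s$ as $m\to\infty$. The countably many sets
\[\{\xi_{k,m}:m\in\N\}\quad(k\in\N),\qquad\{k^qxe_k:k\in\N\}\quad(q\in\N_0)\]
are bounded in $s$. For each of them, the coordinatewise supremum of the moduli of its elements belongs to $s$. Add these suprema, with sufficiently small positive coefficients, to the sequence $(2^{-j})_j$. We obtain a strictly positive $\beta\in s$ such that each of the sets is dominated coordinatewise by a multiple of $\beta$.

Put $a:=\operatorname{diag}(\beta_j^{1/2})$ and $b:=a^{-1}x$. Then $|b_{j,k}|\le C_q\beta_j^{1/2}k^{-q}$ for every $q$, so $x=ab$ is admissible. By dominated convergence, $a^{-1}\xi_{k,m}\to be_k$ in $l_2$. Since $a^{-1}V(x)=a^{-1}xV(x)=bV(x)$, it follows that $(\one-P)b=0$ in Lemma \ref{lem_schur}. Hence $Q=0$.
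\end{proof}

We obtain a counterpart of the characterization of normal smooth operators in \cite[Cor.~3.6]{C1}. Its hypothesis holds for every compact normal operator.

\begin{Cor}
Let $x$ be a compact operator such that $V(x)+\ker x$ is dense in $l_2$. Then the following assertions are equivalent:
\begin{enumerate}
\item[(i)] $x\in L(s',s)$;
\item[(ii)] $x=\sum_n\lambda_nR_n$, where $R_n$ are smooth rank one idempotents, $R_mR_n=0$ for $m>n$, and $\sum_n(|\lambda_n|\|R_n\|_q)^\theta<\infty$ for all $q\in\N_0$ and $\theta>0$.
\end{enumerate}
\end{Cor}
\begin{proof}
The space $V(x)+\ker x$ is also dense in $s'$. So if $x$ is smooth, then $x(s')$ lies in the closure of $xV(x)=V(x)$ in $s$, and Theorem \ref{th_rapid} applies. The converse follows from the completeness of $L(s',s)$.
\end{proof}

\begin{Rem}
(i) The canonical representation cannot be used in Theorem \ref{th_rapid}. Let $X$ be the cyclic weighted shift on $\C^d$ with weights $1,\epsilon,\dots,\epsilon$, where $\epsilon=e^{-\sqrt d}$. Its eigenvalues have modulus $\epsilon^{1-1/d}$, and $|X|=\epsilon\one+(1-\epsilon)e_1\otimes e_1$. Take $u_n$ as in the proof of Theorem \ref{th_canonical}, and put $t_n:=\epsilon+(1-\epsilon)\sum_{j\le n}|\langle e_1,u_j\rangle|^2$. The number $|\det(X|_{V_n})|^2$ is the quotient of the determinants of the compressions of $|X|$ and $|X|^{-1}$ to $bV_n$. Thus
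\[\epsilon^{2n-2n/d}=\frac{\epsilon^{n-1}t_n}{\epsilon^{-n}(1+\epsilon-t_n)},\qquad\text{that is,}\qquad t_n=\frac{1+\epsilon}{1+\epsilon^{2n/d-1}}.\]
By the mean value theorem,
\[\|\lambda_nR_n\|_0=\langle|X|u_n,u_n\rangle=\epsilon+t_n-t_{n-1}\le\epsilon+d^{-1}\log(1/\epsilon)\le2d^{-1/2}.\]
These numbers add up to at least one, so $\sum_n\|\lambda_nR_n\|_0^\theta\ge(\sqrt d/2)^{1-\theta}$ for $\theta<1$. Now form the orthogonal sum of the blocks $2^{-k}X$ with $d=2^{k^2+1}$. Place the first two basis vectors of the $k$th block at $e_{4k-3},e_{4k-1}$, and the others at consecutive even coordinates. The resulting operator is smooth, and its canonical representation satisfies $\sum_n\|\lambda_nR_n\|_0^\theta=\infty$ for every $\theta\in(0,1)$.

(ii) The coefficient $2$ of $q$ in \eqref{eq_tame} is optimal. For $d\ge3$ and $\epsilon>0$ let
\[x:=e_1\otimes e_d+e_{d+1}\otimes e_2,\qquad E:=\lin\{e_1+\epsilon e_{d+1},\ e_d+\epsilon e_2\}.\]
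Then $xE\subset E$ and $\|x\|_r\le(4d)^r$. A rank one operator which leaves $E$ invariant either vanishes on $E$ or has its range in $E$. Given a representation $x=\sum_nT_n$ by such operators, let $y$ be the sum of the terms with range in $E$. Then $y_{1,d}+\epsilon y_{1,2}=1$ and $y_{d+1,d}=\epsilon y_{1,d}$. Hence
\[1\le\epsilon^{-1}d^{-2q}\|y\|_q+\epsilon\|y\|_0.\]
Suppose that one can always achieve $\sum_n\|T_n\|_q\le C_q\|x\|_{r(q)}$ for all $q$. Taking $\epsilon=d^{-r(0)-1}$ and letting $d\to\infty$, we get $r(q)\ge2q-r(0)-1$.
\end{Rem}

\section{Representations with orthogonal projections}

We recall Ringrose's theorem (see \cite{R1} and \cite[Ch.~4]{R2}). Every chain of closed invariant subspaces of a compact operator $x$ on $l_2$ is contained in a maximal chain $\cM$ of closed subspaces, all of them invariant. We call $\cM$ a \emph{maximal invariant nest}. Its atoms, that is, the orthogonal differences of consecutive members, are one-dimensional. The nonzero diagonal coefficients of $x$ at the atoms are the eigenvalues $\lambda_n$, counted with algebraic multiplicities. If $P_n$ are the projections onto the corresponding atoms, then $x_{\cM}:=\sum_n\lambda_nP_n$ is normal and $x-x_{\cM}$ is quasinilpotent.

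The most direct extension of the theorem of Cia\'s would say that $x_{\cM}$ is smooth whenever $x$ is, at least for a suitable $\cM$. We now determine when this is true.

\begin{Th}\label{th_orthogonal}
Let $\lambda=(\lambda_n)_{n\in\N}\in s$ have nonzero terms with nonincreasing moduli. Let $\cX(\lambda)$ be the set of smooth operators having $\lambda$ as a sequence of eigenvalues. The following assertions are equivalent:
\begin{enumerate}
\item[(i)] there is $m\in\N$ such that $|\lambda_{n+m}|\le|\lambda_n|^2$ for all sufficiently large $n$;
\item[(ii)] for every $x\in\cX(\lambda)$ and every spectral flag of $x$, the projections $P_n$ onto $V_n\ominus V_{n-1}$ satisfy \eqref{eq_cias};
\item[(iii)] every $x\in\cX(\lambda)$ has a maximal invariant nest $\cM$ with $x_{\cM}\in L(s',s)$;
\item[(iv)] for every $x\in\cX(\lambda)$ there are a spectral flag $(V_n)$, a number $p>0$ and smooth rank one idempotents $S_n$ such that $S_mS_n=0$ for $m\ne n$, $\im(S_1+\dots+S_n)=V_n$ and $\sup_n|\lambda_n|^p\|S_n\|_1<\infty$.
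\end{enumerate}
\end{Th}
\begin{proof}
(i)$\Rightarrow$(ii). Choose $n_0$ such that $|\lambda_{n+m}|\le|\lambda_n|^2<1$ for $n\ge n_0$, and put $\alpha_n:=-\log|\lambda_n|$. Then $\alpha_j\le2^{-\lfloor(n-j)/m\rfloor}\alpha_n$ for $n_0\le j\le n$. Summing over $j$, we get $|\lambda_1\cdots\lambda_n|\ge c|\lambda_n|^{2m}$ for some $c>0$ and all $n$. The product of the singular numbers of $x|_{V_n}$ is $|\lambda_1\cdots\lambda_n|$. Since $s_j(x|_{V_n})\le s_j(x)$ and $s_j(x)\to0$, we obtain
\[\|(x|_{V_n})^{-1}\|\le\frac{s_1(x)\cdots s_{n-1}(x)}{|\lambda_1\cdots\lambda_n|}\le C|\lambda_n|^{-2m}.\]
Thus every unit vector $v\in V_n$ satisfies $|v|_q=|x(x|_{V_n})^{-1}v|_q\le C\|x\|_q|\lambda_n|^{-2m}$. Hence $\sup_n|\lambda_n|^{4m}\|P_n\|_q<\infty$ for every $q$, and Lemma \ref{lem_interp} applies.

(ii)$\Rightarrow$(iii) and (ii)$\Rightarrow$(iv). Take a maximal invariant nest containing a spectral flag, and put $S_n:=P_n$.

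It remains to show that if (i) fails, then (iii) and (iv) fail. We construct one operator which violates both. For every $m$ there are infinitely many $n$ with $|\lambda_{n+m}|>|\lambda_n|^2$. So for $m_k:=2k^2$ we can choose $n_k\ge m_k$ such that the numbers $w_k:=|\lambda_{n_k}|^{1/2}$ satisfy
\[w_k\le2^{-m_k},\qquad w_{k+1}<w_k^2,\qquad w_k^4<|\lambda_{n_k+j}|\le w_k^2\quad(1\le j\le m_k).\]
The intervals $(w_k^4,w_k^2]$ are disjoint, and hence so are the sets $I_k:=\{n_k+1,\dots,n_k+m_k\}$. Choose odd integers $M_k\in[w_k^{-k},3w_k^{-k}]$. They are strictly increasing.

Fix $k$, drop it from the notation, and put $\tau:=w^{k^2}=w^{m/2}$. Write
\[\chi(z):=\prod_{j=1}^m(z-\lambda_{n+j})=z^m+\sum_{j=1}^m\gamma_jz^{j-1}.\]
Then $|\gamma_1|\le w^{2m}$ and $|\gamma_j|\le2^mw^{2(m-j+1)}$. Put $h_1:=e_M$ and $h_j:=e_{2(n+j)}$ for $2\le j\le m$, and define
\[xh_1:=\tau h_2,\qquad xh_j:=wh_{j+1}\quad(1<j<m),\]
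\[xh_m:=-\gamma_1\tau^{-1}w^{2-m}h_1-\sum_{j=2}^m\gamma_jw^{j-m}h_j.\]
We have $x^{j-1}h_1=\tau w^{j-2}h_j$ for $2\le j\le m$, and $\chi(x)h_1=0$. So $\chi$ is the characteristic polynomial of this block. Having defined the blocks for all $k$, put $xe_{2i}:=\lambda_ie_{2i}$ for $i\notin\bigcup_kI_k$, and let $x$ vanish on the remaining basis vectors.

We check that $x$ is smooth. In the $k$th block,
\[|\gamma_1|\tau^{-1}w^{2-m}\le w^2\tau\le\tau,\qquad|\gamma_j|w^{j-m}\le2^mw^2\le w\quad(j\ge2).\]
Thus the two entries in the row and the column $M$ have modulus at most $\tau$, and their other index is at most $4n$. The remaining entries have modulus at most $w$, and both of their indices are at most $4n$. For $k>q$ we have $\tau M^q\le3^qw^{k^2-kq}\le3^qw$. Therefore all entries of the block satisfy
\[|x_{i,j}|i^qj^q\le3^q(4n)^{2q}|\lambda_n|^{1/2},\]
and this is bounded in $k$ because $\lambda\in s$. Hence $x\in\cX(\lambda)$.

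Let $W_k$ be the span of the root vectors of $x$ belonging to the eigenvalues of modulus greater than $w_k^4$. Its dimension $d_k$ is at most $w_k^{-4}\sum_i|\lambda_i|$. Each block has either all or none of its eigenvalues in this range. So $W_k$ reduces $x$ and contains $e_{M_k}$.

Suppose that $x$ satisfies the conclusion of (iv). Then $V_{d_k}=W_k$, and so
\begin{equation}\label{eq_fix}
(S_1+\dots+S_{d_k})e_{M_k}=e_{M_k}.
\end{equation}
Since $M^2|\langle Se_M,e_M\rangle|\le\|S\|_1$ for every smooth $S$, we get
\begin{equation}\label{eq_contra}
w_k^{-2k}\le M_k^2\le\sum_{i\le d_k}\|S_i\|_1\le Cd_kw_k^{-4p}\le C'w_k^{-4p-4}.
\end{equation}
This is false for large $k$.

Finally, suppose that $x_{\cM}=\sum_i\lambda_iv_i\otimes v_i$ is smooth, where $v_i$ are unit vectors in the atoms of a maximal invariant nest $\cM$. From $v_i=\lambda_i^{-1}x_{\cM}v_i$ we see that $S_i:=v_i\otimes v_i$ satisfies $\|S_i\|_1\le\|x_{\cM}\|_1^2|\lambda_i|^{-2}$. The projection $\Pi$ onto $W_k$ is a Riesz idempotent of $x$. By Runge's theorem there are polynomials $\varphi_l$ with $\varphi_l(x)\to\Pi$ in norm and $\varphi_l(\lambda_i)\to1$ for $i\le d_k$. Diagonal coefficients are multiplicative on the operators which leave $\cM$ invariant, so $\langle\varphi_l(x)v_i,v_i\rangle=\varphi_l(\lambda_i)$. Hence $\langle\Pi v_i,v_i\rangle=1$ for $i\le d_k$, and $v_1,\dots,v_{d_k}$ is an orthonormal basis of $W_k$. This gives \eqref{eq_fix}, and we arrive at the contradiction \eqref{eq_contra} with $p=2$.
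\end{proof}

Condition (i) holds for $\lambda_n=\exp(-2^n)$ and fails for $\lambda_n=\exp(-n^\alpha)$ with any $\alpha>0$. Theorem \ref{th_orthogonal} concerns decompositions in which the normal and the quasinilpotent part are triangular with respect to a common nest. We have not been able to decide what happens without this requirement.

\begin{OPr}
Is every $x\in L(s',s)$ the sum of a smooth normal operator with the same nonzero eigenvalues and multiplicities as $x$ and a smooth quasinilpotent operator?
\end{OPr}

{\small
\begin{thebibliography}{99}

\bibitem{Alu} A. Aluthge,
\emph{On $p$-hyponormal operators for $0<p<1$}.
Integral Equations Operator Theory \textbf{13} (1990), 307--315.

\bibitem{C1} T. Cia\'s,
\emph{On the algebra of smooth operators}.
Studia Math. \textbf{218} (2013), 145--166; arXiv:1304.7189.

\bibitem{Cphd} T. Cia\'s,
\emph{Algebra of smooth operators}.
PhD dissertation, Adam Mickiewicz University, Pozna\'n 2014.

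\bibitem{C2} T. Cia\'s,
\emph{Commutative subalgebras of the algebra of smooth operators}.
Monatsh. Math. \textbf{181} (2016), no. 2; arXiv:1503.07095.

\bibitem{C3} T. Cia\'s,
\emph{Characterization of commutative algebras embedded into the algebra of smooth operators}.
Bull. London Math. Soc. \textbf{49} (2017), no. 1; arXiv:2103.03001.

\bibitem{CMP} M. B. Cohen, C. Musco, J. Pachocki,
\emph{Online row sampling}.
arXiv:1604.05448.

\bibitem{GK} I. C. Gohberg, M. G. Kre\u\i n,
\emph{Introduction to the theory of linear nonselfadjoint operators}.
Transl. Math. Monogr. \textbf{18}, Amer. Math. Soc., Providence 1969.

\bibitem{MeV} R. Meise, D. Vogt,
\emph{Introduction to functional analysis}.
Oxford University Press, New York 1997.

\bibitem{Phill} N. C. Phillips,
\emph{$K$-theory for Fr\'echet algebras}.
Internat. J. Math. \textbf{2} (1991), 77--129.

\bibitem{Pow} S. C. Power,
\emph{Nuclear operators in nest algebras}.
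J. Operator Theory \textbf{10} (1983), 337--352.

\bibitem{R1} J. R. Ringrose,
\emph{Super-diagonal forms for compact linear operators}.
Proc. London Math. Soc. (3) \textbf{12} (1962), 367--384.

\bibitem{R2} J. R. Ringrose,
\emph{Compact non-self-adjoint operators}.
Van Nostrand Reinhold, London 1971.

\bibitem{West} T. T. West,
\emph{The decomposition of Riesz operators}.
Proc. London Math. Soc. (3) \textbf{16} (1966), 737--752.

\bibitem{WY} D. P. Woodruff, T. Yasuda,
\emph{High-dimensional geometric streaming in polynomial space}.
arXiv:2204.03790.

\end{thebibliography}
}
\end{document}
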